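\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the low energy dispersive estimates of Green, Lane,
Lyons, Ravishankar and Shaw for the three dimensional massless Dirac operator
with a potential. One argument covers both a regular threshold and a zero energy
eigenvalue, with no Born series and no expansion of the perturbed resolvent. It
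gives the weighted decay rate $\la t\ra^{-1-\gamma}$ for every $0\le\gamma\le1$
when $|V(x)|\les\la x\ra^{-\delta}$ with $\delta>3+2\gamma$. In the eigenvalue
case the estimate was known for $\gamma<1/2$ and $\delta>3+4\gamma$.
\end{abstract}

\title[The Massless Dirac Equation: a short proof of decay]{The Massless Dirac
Equation in Three Dimensions: A short proof of the low energy dispersive
estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q41, 35L40}
\maketitle

\section{Introduction}

The subject of this paper is the massless Dirac equation
\[
 i\partial_t\psi(x,t)=(D_0+V(x))\psi(x,t),\qquad
 D_0=-i\alpha\cdot\nabla=-i\sum_{k=1}^3\alpha_k\partial_k ,
\]
for $x\in\R^3$ and $\psi(x,t)\in\C^4$. The $\alpha_k$ are Hermitian $4\times4$
matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$, so that
$D_0^2=-\Delta$. The potential $V$ is bounded, measurable and takes Hermitian
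values. Thus $\mH=D_0+V$ is self-adjoint with domain $H^1(\R^3)$. See
\cite{Thaller} for background.

We fix some notation before stating the result. Functions on $\R^3$ are
$\C^4$-valued, $\la x\ra=(1+|x|^2)^{1/2}$, and $L^{p,\sigma}$ is the space with
norm $\|\la x\ra^\sigma f\|_{L^p}$. Constants implied by $\les$ may depend on
$V$, $\gamma$, $\delta$ and the cut-off $\chi$. By $P_{ac}(\mH)$ we mean the
projection onto the absolutely continuous subspace. Zero is called
\emph{regular} if it is not an eigenvalue of $\mH$.

\begin{theorem}\label{thm:main}
Fix $0\le\gamma\le1$, and assume that $V$ is self-adjoint with
$|V(x)|\les\la x\ra^{-\delta}$ for some $\delta>3+2\gamma$. Whether or not zero
is regular, there is a $\lambda_0>0$ such that for every
$\chi\in C_c^\infty((-\lambda_0,\lambda_0))$,
\[
 \|e^{-it\mH}\chi(\mH)P_{ac}(\mH)\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}
 \les\la t\ra^{-1-\gamma}.
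\]
If zero is regular, the factor $P_{ac}(\mH)$ may be omitted.
\end{theorem}

This contains the main theorem of Green, Lane, Lyons, Ravishankar and Shaw,
\cite[Theorem~1.1]{GLLRS}. The regular case is their part i). Their part ii)
treats a zero energy eigenvalue under the stronger hypotheses $0\le\gamma<1/2$
and $\delta>3+4\gamma$. It is printed without $P_{ac}(\mH)$, but the projection
is present in their proof through Stone's formula, and it is needed because
eigenfunctions do not decay in time. They suggest that longer resolvent
expansions would reach $1/2\le\gamma\le1$. Theorem~\ref{thm:main} gives this
range with no additional decay of $V$. The high energy bounds of
\cite[Section~7]{GLLRS} are a separate matter and are not treated here.

Decay for the massless equation with a small potential was shown by D'Ancona and
Fanelli, \cite{DF}. Threshold obstructions have been analyzed for the massive
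three dimensional operator in \cite{EGT}, for the massless two dimensional
operator in \cite{EGG}, and in dimension four in \cite{GLL}. The proof in
\cite{GLLRS} iterates the resolvent identity until the kernels are locally square
integrable, and then bounds each term of the resulting Born series. An eigenvalue
requires a second analysis, based on longer expansions and the inversion scheme
of Jensen and Nenciu, \cite{JN}.

We work instead with the product formula
\begin{equation}\label{eq:product}
 \mR_V^+-\mR_V^-=(1+\mR_0^+V)^{-1}\,[\mR_0^+-\mR_0^-]\,(1+V\mR_0^-)^{-1},
\end{equation}
where $\mR_0^\pm(\lambda)$ and $\mR_V^\pm(\lambda)$ are the boundary values of the
resolvents of $D_0$ and $\mH$. The middle factor has a bounded kernel with a
double zero at $\lambda=0$. The outer factors act on weighted $L^\infty$ and
$L^1$, where the local singularity of $\mR_0^\pm$ is harmless, so nothing needs
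to be iterated. An eigenvalue gives each outer factor a pole. We remove it with a
single finite rank projection $Q$, chosen so that
\[
 (1+Q/\lambda)(1+\mR_0^+(\lambda)V)
\]
extends to $\lambda=0$ and is invertible there. The two leftover factors
$1+Q/\lambda$ then stand next to the explicit middle factor, whose double zero
absorbs them. As a result \eqref{eq:product} is a product of three functions with
$1+\gamma$ derivatives in $\lambda$, and its Fourier transform decays at the
stated rate.

Several ingredients have earlier sources. The identity \eqref{eq:product} is
classical in stationary scattering theory. Dispersive estimates were obtained by
inverting the corresponding operators on $L^\infty$ and $L^1$ by D'Ancona and
Pierfelice, \cite{DP}, for the wave equation, and by Goldberg, \cite{Gold}, for
Schr\"odinger operators with integrable zero energy eigenfunctions. Multiplying
by $1+Q/\lambda$ is the elementary step in the Gohberg--Sigal factorization of
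operator functions, \cite{GoSi}. It plays the role of cancelling $\lambda$ from
the Wronskian in the one dimensional work of Goldberg and Schlag, \cite{GS}.
Difference quotients of the free resolvent at the threshold also appear in
Beceanu's work, \cite{Bec}. From \cite{GLLRS} we take three ideas: the shift by
half a period in the oscillatory integral, the positivity of the Coulomb kernel
at the threshold, and the use of the vanishing of $\mR_0^+-\mR_0^-$ against the
pole. No result of these papers is assumed. We use only the free resolvent
kernel, the Fredholm alternative, Stone's formula and elementary analysis.

Section~\ref{sec:free} contains the oscillatory integral bound and the estimates
on the free resolvent. In Section~\ref{sec:low} we construct $Q$ and invert at the
threshold. In Section~\ref{sec:disp} we prove Theorem~\ref{thm:main}.

\section{Free Dirac estimates}\label{sec:free}

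From now on the hypotheses of Theorem~\ref{thm:main} are in force, and
\[
 Y=L^{1,\gamma},\qquad X=L^{\infty,-\gamma}.
\]
The space $X$ is dual to $Y$ under the $L^2$ pairing $\la\cdot,\cdot\ra$. Since
$\delta>3+2\gamma$, multiplication by $V$ is bounded from $X$ to $Y$.

We measure smoothness in $\lambda$ by the differences
$\Delta_hF(\lambda)=F(\lambda+h)-F(\lambda)$, $h>0$. This handles all
$0\le\gamma\le1$ at once.

\begin{defin}
A function $F$ from a compact interval $I$ to a Banach space is
\emph{admissible} if, wherever the differences are defined,
\[
 \|\Delta_hF(\lambda)\|\les h,\qquad \|\Delta_h^2F(\lambda)\|\les h^{1+\gamma}.
\]
\end{defin}

Admissible functions are bounded, and $C^2$ functions are admissible.

\begin{lemma}\label{lem:osc}
Let $F$ and $G$ be admissible operator-valued functions on $I$.
\begin{enumerate}[i)]
\item If the product $FG$ is defined, it is admissible.
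\item If $F(\lambda)^{-1}$ exists and is uniformly bounded on $I$, it is
admissible.
\item If $\chi$ is smooth and supported in the interior of $I$, then
\[
 \Big\|\int_\R e^{-it\lambda}\chi(\lambda)F(\lambda)\,d\lambda\Big\|
 \les\la t\ra^{-1-\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The product $FG$ is Lipschitz. Since $h^2\les h^{1+\gamma}$, i) follows from
\[
 \Delta_h^2(FG)(\lambda)=\Delta_h^2F(\lambda)\,G(\lambda+2h)
 +2\Delta_hF(\lambda)\,\Delta_hG(\lambda+h)+F(\lambda)\,\Delta_h^2G(\lambda).
\]
For ii), take $G=F^{-1}$. Then
$\Delta_hG(\lambda)=-G(\lambda+h)\Delta_hF(\lambda)G(\lambda)$ is $O(h)$. The left
side of the identity above now vanishes, and solving for $\Delta_h^2G(\lambda)$
shows that it is $O(h^{1+\gamma})$.

In iii) we may assume that $|t|$ is large. Extend $\Phi=\chi F$ by zero and take
$h=\pi/|t|$. Since $e^{ith}=-1$,
\[
 4\int_\R e^{-it\lambda}\Phi(\lambda)\,d\lambda
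 =\int_\R e^{-it\lambda}\Delta_h^2\Phi(\lambda)\,d\lambda .
\]
By i), the right side is $O(h^{1+\gamma})$.
\end{proof}

We turn to the free resolvent. Let $\C^\pm=\{z:\pm\operatorname{Im}z\ge0\}$,
$r=|x-y|$ and $\hat e=(x-y)/r$. For non-real $z\in\C^\pm$, the operator
$(D_0-z)^{-1}=(D_0+z)(-\Delta-z^2)^{-1}$ has the kernel
\[
 \mR_0^\pm(z)(x,y)=(D_0+z)\frac{e^{\pm izr}}{4\pi r}
 =\frac{e^{\pm izr}}{4\pi r}
 \Big(z\pm z\,\alpha\cdot\hat e+\frac{i\alpha\cdot\hat e}{r}\Big).
\]
We use this formula to define $\mR_0^\pm(z)$ on all of $\C^\pm$. From
$e^{\pm i\tau}-1=\pm i\tau\int_0^1e^{\pm is\tau}ds$ we get the exact
decomposition
\begin{equation}\label{eq:R0}
 \mR_0^\pm(z)=\mG_0+z\big(\mG_1+K^\pm(z)\big),
\end{equation}
with kernels
\begin{gather*}
 \mG_0=\frac{i\alpha\cdot\hat e}{4\pi r^2},\qquad \mG_1=\frac1{4\pi r},\qquad
 K^\pm(z)=\frac{a^\pm(zr)-1}{4\pi r},\\
 a^\pm(\tau)=e^{\pm i\tau}
 \pm\alpha\cdot\hat e\int_0^1\big(e^{\pm i\tau}-e^{\pm is\tau}\big)\,ds .
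\end{gather*}
Here $a^\pm(0)=1$, and every derivative of $a^\pm$ is bounded on $\C^\pm$,
uniformly in $\hat e$. Therefore
\begin{equation}\label{eq:K}
 K^\pm(0)=0,\qquad |\partial_z^mK^\pm(z)(x,y)|\les r^{m-1},\qquad
 z\in\C^\pm,\quad m=1,2,3.
\end{equation}
We also note the symmetries $\mG_j(y,x)^*=\mG_j(x,y)$ and, for real $\lambda$,
$K^+(\lambda)(y,x)^*=K^-(\lambda)(x,y)$.

\begin{lemma}\label{lem:free}
The terms of \eqref{eq:R0} have the following properties.
\begin{enumerate}[i)]
\item As a $\mB(Y,X)$-valued function, $K^\pm$ is Lipschitz on $\C^\pm$ and
admissible on $[-1,1]$.
\item For $j=0,1$, the operator $\mG_jV$ is bounded on $X$, and it is the adjoint
of the bounded operator $V\mG_j$ on $Y$.
\item The operator $\mG_0V$ is compact on $X$, and
$|\mG_0Vu(x)|\les\la x\ra^{-2}\|u\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A kernel bounded by $C\la x\ra^\gamma\la y\ra^\gamma$ defines an operator
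$Y\to X$ of norm $\les C$. So i) follows from \eqref{eq:K}, which gives
$|K^\pm(z)-K^\pm(z')|\les|z-z'|$ and
\[
 |\Delta_h^2K^\pm(\lambda)|\les\min(h,h^2r)\le h^{1+\gamma}r^\gamma
 \les h^{1+\gamma}\la x\ra^\gamma\la y\ra^\gamma .
\]
Next, since $\delta-\gamma>3$,
\begin{equation}\label{eq:conv}
 \int_{\R^3}\frac{\la y\ra^{\gamma-\delta}}{|x-y|^k}\,dy\les\la x\ra^{-k},
 \qquad k=1,2.
\end{equation}
Indeed, on $|x-y|\ge\la x\ra/2$ we use that the numerator is integrable, and on
the complement we use $\la y\ra\ge\la x\ra/2$. Together with Fubini's theorem,
\eqref{eq:conv} proves ii) and the pointwise bound in iii).

Finally, let $u$ range over the unit ball of $X$. The functions $Vu$ are bounded
in $L^\infty\cap L^2$, and $\mG_0$ is convolution with an element of $L^1+L^2$.
Translation is continuous in $L^1$ and $L^2$, so the functions $\mG_0Vu$ are
equicontinuous. They are also uniformly $O(\la x\ra^{-2})$. By the
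Arzel\`a--Ascoli theorem they form a precompact set in $L^\infty$, hence in $X$.
\end{proof}

\section{Low energy resolvent factorization}\label{sec:low}

Let $\mZ$ be the kernel of $1+\mG_0V$ on $X$. By Lemma~\ref{lem:free}, $\mZ$ is
finite dimensional and its elements are $O(\la x\ra^{-2})$. Choose an
$L^2$-orthonormal basis $\phi_1,\dots,\phi_n$ of $V\mZ$, so that
\begin{equation}\label{eq:phi}
 |\phi_j(x)|\les\la x\ra^{-2-\delta},
\end{equation}
and set
\[
 Q=\sum_{j=1}^n\phi_j\la\phi_j,\,\cdot\,\ra .
\]
We allow $n=0$, in which case $Q=0$. By \eqref{eq:phi}, $Q$ is a bounded
projection on both $X$ and $Y$. In particular $1+Q/z$ is invertible on both
spaces when $0<|z|<1$. For $\psi\in\mZ$ and $u\in X$ we have
$\la V\psi,u+\mG_0Vu\ra=\la\psi+\mG_0V\psi,Vu\ra=0$. That is,
\begin{equation}\label{eq:Q}
 Q(1+\mG_0V)=0\quad\text{on }X.
\end{equation}
For $z\in\C^\pm$, define operators on $X$ by
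\[
 N^\pm(z)=1+\mG_0V+(z+Q)\big(\mG_1+K^\pm(z)\big)V .
\]
By \eqref{eq:R0} and \eqref{eq:Q},
\begin{equation}\label{eq:N}
 N^\pm(z)=(1+Q/z)\big(1+\mR_0^\pm(z)V\big),\qquad z\ne0.
\end{equation}

\begin{lemma}\label{lem:N}
There is a $\lambda_0\in(0,1)$ such that $N^\pm(z)$ has a uniformly bounded
inverse on $X$ for $z\in\C^\pm$, $|z|\le\lambda_0$. The function
$N^+(\lambda)^{-1}$ is admissible on $[-\lambda_0,\lambda_0]$.
\end{lemma}

\begin{proof}
The operator $N^\pm(0)=1+\mG_0V+Q\mG_1V$ is a compact perturbation of the
identity, so it is invertible if it is injective. Suppose that $N^\pm(0)u=0$.
Applying $Q$ and using \eqref{eq:Q} gives $Q\mG_1Vu=0$, and hence
$(1+\mG_0V)u=0$. Thus $u\in\mZ$, and $\phi=Vu$ lies in the range of $Q$. Since
$\mG_1=(-\Delta)^{-1}$,
\[
 0=\la\phi,Q\mG_1\phi\ra=\la\phi,\mG_1\phi\ra
 =\int_{\R^3}\frac{|\widehat\phi(\xi)|^2}{|\xi|^2}\,d\xi .
\]
So $\phi=0$, and $u=-\mG_0\phi=0$. This shows that $N^\pm(0)$ is invertible.

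By Lemmas~\ref{lem:free} and \ref{lem:osc}, $N^\pm$ is norm continuous on $\C^\pm$
and admissible on $[-1,1]$. Continuity gives the first claim, and
Lemma~\ref{lem:osc} ii) gives the second.
\end{proof}

For real $\lambda$, the operator $N^+(\lambda)$ is the adjoint of
\[
 N_*(\lambda)=1+V\mG_0+V\big(\mG_1+K^-(\lambda)\big)(\lambda+Q)\in\mB(Y).
\]
An operator and its adjoint have the same norm, and one is invertible exactly
when the other is. Hence $N_*(\lambda)^{-1}$ exists and is admissible on
$[-\lambda_0,\lambda_0]$ as well. By \eqref{eq:N} and its adjoint form, for
$0<|z|\le\lambda_0$ and $0<|\lambda|\le\lambda_0$ the following inverses exist on
$X$ and $Y$ respectively:
\begin{equation}\label{eq:inv}
\begin{split}
 \big(1+\mR_0^\pm(z)V\big)^{-1}&=N^\pm(z)^{-1}(1+Q/z),\\
 \big(1+V\mR_0^-(\lambda)\big)^{-1}&=(1+Q/\lambda)N_*(\lambda)^{-1}.
\end{split}
\end{equation}

\begin{rmk}
The elements of $\mZ$ are square integrable and solve $\mH\psi=0$, so $Q=0$ when
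zero is regular. See \cite{SU} and \cite[Section~6]{GLLRS} for the description of
the threshold. The proof does not use it.
\end{rmk}

\section{Dispersive bounds}\label{sec:disp}

For $0<|\lambda|\le\lambda_0$, let $\mE(\lambda)\in\mB(Y,X)$ be the right side of
\eqref{eq:product}. We first show that $\mE$ is admissible across the threshold,
and then check that it is the spectral density.

\begin{prop}\label{prop:E}
The function $\mE$ extends to an admissible $\mB(Y,X)$-valued function on
$[-\lambda_0,\lambda_0]$.
\end{prop}

\begin{proof}
Let $J=K^+-K^-$, so that $\mR_0^+-\mR_0^-=\lambda J$ by \eqref{eq:R0}. By
\eqref{eq:inv},
\[
 \mE=(N^+)^{-1}\,\Gamma\,N_*^{-1},\qquad
 \Gamma=(1+Q/\lambda)\,\lambda J\,(1+Q/\lambda)
 =\lambda J+QJ+JQ+\frac{QJQ}{\lambda}.
\]
The factors $(N^+)^{-1}$ and $N_*^{-1}$ are admissible by Section~\ref{sec:low}.
The first three terms of $\Gamma$ are admissible by Lemma~\ref{lem:free} i). The
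last term is
\[
 \sum_{j,k=1}^n\frac{c_{jk}(\lambda)}{\lambda}\,\phi_j\la\phi_k,\,\cdot\,\ra,
 \qquad c_{jk}(\lambda)=\la\phi_j,J(\lambda)\phi_k\ra .
\]
By \eqref{eq:K}, the kernel of $J$ and its first three $\lambda$-derivatives are
$O(\la x\ra^2\la y\ra^2)$. By \eqref{eq:phi}, $\la x\ra^2\phi_j\in L^1$. So
$c_{jk}$ is $C^3$ by dominated convergence. Since $c_{jk}(0)=0$, the quotient
$c_{jk}(\lambda)/\lambda=\int_0^1c_{jk}'(s\lambda)\,ds$ is $C^2$. Thus $\Gamma$ is
admissible, and Lemma~\ref{lem:osc} i) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:stone}
Let $f,g\in C_c^\infty(\R^3)$, and let $E_\mH$ be the spectral measure of $\mH$.
On the set $0<|\lambda|<\lambda_0$,
\[
 \la g,E_\mH(d\lambda)f\ra=\frac1{2\pi i}\la g,\mE(\lambda)f\ra\,d\lambda .
\]
\end{lemma}

\begin{proof}
For $z\in\C^\pm$ with $0<|z|\le\lambda_0$, let
$u^\pm(z)=(1+\mR_0^\pm(z)V)^{-1}\mR_0^\pm(z)f$. By \eqref{eq:R0} and
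\eqref{eq:inv} this is a continuous $X$-valued function of $z$, and
\begin{equation}\label{eq:LS}
 u^\pm=\mR_0^\pm(f-Vu^\pm).
\end{equation}
We have $f-Vu^\pm\in L^2$. So for non-real $z$, \eqref{eq:LS} shows that
$u^\pm\in H^1$ and $u^\pm=(\mH-z)^{-1}f$. Hence
$\la g,(\mH-\lambda\mp i\epsilon)^{-1}f\ra\to\la g,u^\pm(\lambda)\ra$ as
$\epsilon\to0^+$, locally uniformly on $0<|\lambda|<\lambda_0$. By Stone's
formula, $\la g,E_\mH(d\lambda)f\ra$ has the density
$\frac1{2\pi i}\la g,u^+-u^-\ra$ on this set.

Now take $z=\lambda$ real and let $w=f-Vu^-\in Y$. By \eqref{eq:LS},
$u^-=\mR_0^-w$, and therefore
\[
 (1+V\mR_0^-)w=f,\qquad
 (1+\mR_0^+V)(u^+-u^-)=\mR_0^+f-u^--\mR_0^+Vu^-=[\mR_0^+-\mR_0^-]w .
\]
These two equations give $u^+-u^-=\mE(\lambda)f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $C_c^\infty$ is dense in $L^2$, Lemma~\ref{lem:stone} shows that $\mH$ is
purely absolutely continuous on $0<|\lambda|<\lambda_0$. Thus
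$\chi(\mH)P_{ac}(\mH)=\chi(\mH)\big(1-E_\mH(\{0\})\big)$, which equals $\chi(\mH)$
when zero is regular. For $f,g\in C_c^\infty$, the same lemma gives
\[
 \la g,e^{-it\mH}\chi(\mH)P_{ac}(\mH)f\ra
 =\frac1{2\pi i}\int_\R e^{-it\lambda}\chi(\lambda)\la g,\mE(\lambda)f\ra\,d\lambda .
\]
By Proposition~\ref{prop:E} and Lemma~\ref{lem:osc} iii), the right side is
bounded by a constant times $\la t\ra^{-1-\gamma}\|f\|_Y\|g\|_Y$. As $C_c^\infty$
is dense in $Y$ and $X$ is the dual of $Y$, this is the claimed estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bec} Beceanu, M. \emph{Dispersive estimates in $\R^3$ with threshold
eigenstates and resonances.} Anal. PDE 9 (2016), 813--858. arXiv:1201.5331.

\bibitem{DF} D'Ancona, P., and Fanelli, L. \emph{Decay estimates for the wave and
Dirac equations with a magnetic potential.} Comm. Pure Appl. Math. 60 (2007),
357--392.

\bibitem{DP} D'Ancona, P., and Pierfelice, V. \emph{On the wave equation with a
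large rough potential.} J. Funct. Anal. 227 (2005), 30--77. arXiv:math/0310199.

\bibitem{EGG} Erdo\u{g}an, M.~B., Goldberg, M., and Green, W.~R. \emph{The
massless Dirac equation in two dimensions: zero-energy obstructions and
dispersive estimates.} J. Spectr. Theory 11 (2021), 935--979.

\bibitem{EGT} Erdo\u{g}an, M.~B., Green, W.~R., and Toprak, E. \emph{Dispersive
estimates for Dirac operators in dimension three with obstructions at threshold
energies.} Amer. J. Math. 141 (2019), 1217--1258.

\bibitem{GoSi} Gohberg, I.~C., and Sigal, E.~I. \emph{An operator generalization
of the logarithmic residue theorem and the theorem of Rouch\'e.} Math. USSR-Sb. 13
(1971), 603--625.

\bibitem{Gold} Goldberg, M. \emph{A dispersive bound for three-dimensional
Schr\"odinger operators with zero energy eigenvalues.} Comm. Partial Differential
Equations 35 (2010), 1610--1634. arXiv:0809.3631.

\bibitem{GS} Goldberg, M., and Schlag, W. \emph{Dispersive estimates for
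Schr\"odinger operators in dimensions one and three.} Comm. Math. Phys. 251
(2004), 157--178.

\bibitem{GLL} Green, W.~R., Lane, C., and Lyons, B. \emph{Dispersive estimates for
Dirac operators in dimension four with obstructions at threshold energies.}
arXiv:2506.08831.

\bibitem{GLLRS} Green, W.~R., Lane, C., Lyons, B., Ravishankar, S., and Shaw, A.
\emph{The massless Dirac equation in three dimensions: dispersive estimates and
zero energy obstructions.} arXiv:2402.07675.

\bibitem{JN} Jensen, A., and Nenciu, G. \emph{A unified approach to resolvent
expansions at thresholds.} Rev. Math. Phys. 13 (2001), 717--754.

\bibitem{SU} Sait\=o, Y., and Umeda, T. \emph{The zero modes and zero resonances
of massless Dirac operators.} Hokkaido Math. J. 37 (2008), 363--388.

\bibitem{Thaller} Thaller, B. \emph{The Dirac equation.} Springer-Verlag, Berlin,
1992.

\end{thebibliography}
\end{document}
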